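\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\soc}{soc}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\m}{\mathrm{m}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{On the exchange of elements in generating sets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elements of a finite group $G$ can replace one another in all generating sets precisely when they lie in the same maximal subgroups. Let $\psi(G)$ be the least $r$ such that this can be tested on generating $r$-tuples, and let $d(G)$ be the least number of generators of $G$. Cameron, Lucchini and Roney-Dougal showed that $d(G)\leq\psi(G)\leq d(G)+5$ and asked whether $\psi(G)\leq d(G)+1$. We prove that the answer is yes for every finite group with $d(G)\geq5$, and we compute $\psi(G)$ exactly when $d(G)\geq6$. For $d(G)\leq4$ we prove that $\psi(G)\leq6$ and restrict the possible counterexamples. The main step is to show that a point stabiliser in a primitive group $G$ is the only maximal overgroup of some subgroup with $\max\{d(G),5\}$ generators.
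\end{abstract}

\maketitle

\section{Introduction}

By Burnside's basis theorem, the generating sets of a finite $p$-group behave like the spanning sets of a vector space, and it is easy to tell when one generator can be exchanged for another. To study this question in an arbitrary finite group $G$, Cameron, Lucchini and Roney-Dougal \cite{CLR} introduced a sequence of equivalence relations. For $r\geq1$, write $x\equiv_\m^{(r)}y$ if
$$\gen{x,z_1,\dots,z_{r-1}}=G\iff\gen{y,z_1,\dots,z_{r-1}}=G$$
for all $z_1,\dots,z_{r-1}\in G$. For example, in a non-cyclic group $x\equiv_\m^{(2)}y$ means that $x$ and $y$ have the same neighbours in the generating graph. These relations get finer as $r$ grows. They eventually coincide with the relation $\equiv_\m$, where $x\equiv_\m y$ if $x$ and $y$ belong to the same maximal subgroups. The least $r$ for which this happens is denoted by $\psi(G)$.

Clearly $\psi(G)$ is at least the minimal number $d(G)$ of generators of $G$. It is proved in \cite{CLR} that $\psi(G)\leq d(G)+1$ if $G$ is soluble, and that $\psi(G)\leq d(G)+5$ in general. The invariant was studied further by Acciarri and Lucchini \cite{AL}, in connection with a family of graphs extending the generating graph. Both papers point out that no group with $\psi(G)>d(G)+1$ is known, and the following is \cite[Problem 2.7]{CLR}.

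\begin{prob}\label{problem}
Does $\psi(G)\in\{d(G),d(G)+1\}$ hold for every finite group $G$?
\end{prob}

Our first result settles this problem for all groups that need at least five generators.

\begin{thm}\label{main}
If $G$ is a finite group, then $\psi(G)\leq\max\{d(G),5\}+1$. In particular $\psi(G)\in\{d(G),d(G)+1\}$ whenever $d(G)\geq5$.
\end{thm}

With one more generator we can say which of the two values occurs. For soluble groups this was done in \cite{CLR}.

\begin{thm}\label{exact}
Let $G$ be a finite group with $d(G)\geq6$. If $d(G/N)<d(G)$ for every normal subgroup $N$ not contained in $\frat(G)$, then $\psi(G)=d(G)$. Otherwise $\psi(G)=d(G)+1$.
\end{thm}

The bound $d(G)+5$ comes from a theorem of Burness, Liebeck and Shalev \cite{BLS}, which says that a point stabiliser $M$ in a primitive group $G$ satisfies $d(M)\leq d(G)+4$. To solve Problem \ref{problem} in the same way one would need $d(M)\leq d(G)$, and this fails however large $d(G)$ is. For instance, if $d\geq2$, the regular wreath product $\mathrm{Alt}(5)\wr C_2^d$ is $d$-generated, while its maximal subgroup $\sym(3)\wr C_2^d$ maps onto $C_2^{d+1}$. We therefore ask for less than a generating set of $M$.

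\begin{defn}
A maximal subgroup $M$ of a finite group $G$ is $d$-determined if there exist $z_1,\dots,z_d\in M$ such that $M$ is the only maximal subgroup of $G$ containing $\gen{z_1,\dots,z_d}$.
\end{defn}

\begin{thm}\label{primitive}
Let $M$ be a core-free maximal subgroup of a finite group $G$ and let $d\geq d(G)$. Then $M$ is $d$-determined, except possibly when $d\leq4$ and $G$ is monolithic with socle $S^n$, where $S$ is non-abelian simple and $n(d-1)\leq7$.
\end{thm}

We do not settle Problem \ref{problem} for all groups with $2\leq d(G)\leq4$, but Theorem \ref{primitive} has the following consequence for them.

\begin{cor}\label{left}
If $\psi(G)>d(G)+1$, then $d(G)\leq4$ and $G$ has a monolithic quotient with socle $S^n$, where $S$ is non-abelian simple and $n(d(G)-1)\leq7$.
\end{cor}

Our approach shares some tools with the proof by Lucchini and Nemmi \cite{LN} that the rank graph of $G$ is connected when $d(G)\geq3$. They fix a generating tuple of a monolithic group $L$ modulo its socle and consider all its lifts together. They then use two facts: a large proportion of the lifts generate $L$, and these lifts are classified by the orbits of $C_{\aut(L)}(L/\soc(L))$, as in the theory of crown-based powers \cite{DV}. We apply these facts to the lifts lying in a given maximal subgroup $M$. It can happen that none of them generates $M$, but we show that there are too many for the other maximal subgroups to contain them all.

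The reduction to primitive groups is due to \cite{CLR}. The description of the supplements to a non-abelian socle by homomorphisms to $\aut(S)$ goes back to Aschbacher and Scott \cite{AS} and to Gross and Kov\'acs \cite{GK}; see also Baddeley \cite{Bad}. Our results depend on the classification of the finite simple groups. The number five comes from the following theorem of Lucchini, Marion and Tracey.

\begin{thm}[\cite{LMT}]\label{lmt}
Every maximal subgroup of a finite almost simple group can be generated by five elements.
\end{thm}

In Section \ref{sec:lifts} we count lifts of generating tuples. In Section \ref{sec:primitive} we prove Theorem \ref{primitive}, and in Section \ref{sec:psi} we deduce the results on $\psi(G)$.

\section{Lifts of generating tuples}\label{sec:lifts}

It is convenient to regard an $r$-tuple as a homomorphism from a free group $F$ of rank $r$. Let $A$ be a normal subgroup of a finite group $L$ and let $\theta\colon F\to L/A$ be a homomorphism. A \emph{lift} of $\theta$ is a homomorphism $F\to L$ inducing $\theta$. There are $|A|^r$ lifts. Gasch\"utz \cite{Ga} proved that the number of surjective lifts is the same for all surjective $\theta$, so it is positive if $r\geq d(L)$. We also need a relative version of this fact.

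\begin{lemma}[{\cite[Lemma 6]{CL}}]\label{gaschutz}
Let $N$ be a normal subgroup of a finite group $G$. Assume that $G$ can be generated by an element $x$ and $r$ further elements. If $G=\gen{x,g_1,\dots,g_r}N$, then $G=\gen{x,g_1n_1,\dots,g_rn_r}$ for some $n_1,\dots,n_r\in N$.
\end{lemma}

\begin{thm}[\cite{LM,DL}]\label{half}
Let $L$ be a finite monolithic group with non-abelian socle $A$. Then $d(L)=\max\{2,d(L/A)\}$. If $r\geq d(L)$ and $\theta\colon F\to L/A$ is surjective, then at least half of the lifts of $\theta$ are surjective.
\end{thm}

The next lemma puts into a convenient form some standard facts on crown-based powers (compare \cite[Section 2]{DV}).

\begin{lemma}\label{full}
Let $A$ be a non-abelian minimal normal subgroup of a finite group $M$, let $C=C_M(A)$, and let $\theta\colon F\to M/A$ be surjective, with $r\geq2$. Say that a lift $\varphi$ of $\theta$ is full if $\varphi(F)C=M$.
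\begin{enumerate}
\item At least half of the lifts of $\theta$ are full.
\item The image of a full lift is either $M$ or a complement to $A$.
\item The epimorphisms $F\to M/C$ induced by the full lifts have at least four different kernels.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $L=M/C$ is monolithic, with socle $AC/C\cong A$. The lifts of $\theta$ correspond bijectively to the lifts of the induced epimorphism $F\to L/\soc(L)$, so (1) follows from Theorem \ref{half}. If $H$ is the image of a full lift, then $H\cap A$ is normal in $HC=M$, which gives (2).

Write $A\cong S^l$ with $S$ simple. Two of the epimorphisms in (3) have the same kernel only if they differ by an element of $X=C_{\aut(L)}(L/\soc(L))$. The group $X$ acts faithfully on $\soc(L)$. Its image in $\out(S)\wr\sym(l)$ centralises a subgroup which is transitive on the $l$ factors, so this image has order at most $l|\out(S)|$. Thus $|X|\leq l|A||\out(S)|$. Since $4|\out(S)|<|S|^{2/3}$ (see \cite{GMPS}), the number of kernels is at least
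$$\frac{|A|^r}{2|X|}\geq\frac{|S|^l}{2l|\out(S)|}\geq\frac{|S|}{2|\out(S)|}>2|S|^{1/3}>4.$$
This proves (3).
\end{proof}

\begin{lemma}\label{many}
Let $T$ be a normal subgroup of a $5$-generated finite group $L$, and let $\theta\colon F\to L/T$ be surjective, with $r\geq9$. Then $\theta$ has at least $|T|^{r-1/4}$ surjective lifts.
\end{lemma}

\begin{proof}
Lifting through one chief factor at a time, we may assume that $T$ is a minimal normal subgroup. It has at most $|T|^5$ complements, each of which is the image of exactly one lift. If $T$ is abelian, then all the other lifts are surjective, and their proportion is at least $1-|T|^{-4}\geq15/16>2^{-1/4}\geq|T|^{-1/4}$. If $T$ is non-abelian, then by Lemma \ref{full} the proportion of surjective lifts is at least $1/2-60^{-4}>60^{-1/4}\geq|T|^{-1/4}$.
\end{proof}

\section{Point stabilisers of primitive groups}\label{sec:primitive}

Until the proof of Theorem \ref{primitive} at the end of this section, $G$ is a finite monolithic group with non-abelian socle $N=S_1\times\dots\times S_n$, and $M$ is a maximal subgroup of $G$ with $1<M\cap N<N$. In particular $G=MN$. We fix $d\geq d(G)$, a free group $F$ of rank $d$ and an epimorphism
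$$\theta\colon F\to M/(M\cap N)\cong G/N.$$
Note that $d\geq2$. Our aim is to find a lift $\varphi\colon F\to M$ of $\theta$ whose image lies in no other maximal subgroup of $G$.

The group $G/N$ permutes the factors $S_i$ transitively, so $F$ and every supplement to $N$ act transitively on $\{1,\dots,n\}$, all with the same blocks. If $H$ is any of these groups, we write $H_1$ for the stabiliser of $1$ and $H_\Delta$ for the setwise stabiliser of a subset $\Delta$. The overgroups of $F_1$ in $F$ are the groups $F_\Delta$, where $\Delta$ is a block containing $1$, and $|F_\Delta:F_1|=|\Delta|$. Such a block is \emph{minimal} if $F_1$ is a maximal subgroup of $F_\Delta$; the whole set is allowed. We put $S=S_1$, identify $S$ with its group of inner automorphisms, and denote by $\pi\colon G_1\to\aut(S)$ the action by conjugation. On $N$, the map $\pi$ is the first projection.

For $U\leq N$, let $U[\Delta]$ be the projection of $U$ to $\prod_{i\in\Delta}S_i$. Suppose that $U<N$ is normalised by a supplement $H$ to $N$ and that $\pi(U)=S$. By Scott's lemma on subdirect products \cite{Scott}, $U$ is a direct product of full diagonal subgroups, whose supports form a system of blocks of size greater than one. Let $\Gamma(U)$ be the support containing $1$. The first projection identifies $U[\Gamma(U)]$ with $S$, so conjugation defines a homomorphism
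$$\pi_U\colon H_{\Gamma(U)}\to\aut(S).$$

\begin{lemma}\label{extension}
The maps $\pi_U$ and $\pi$ agree on $H_1$. If $\Delta$ is a block with $1\in\Delta\subseteq\Gamma(U)$, then the restriction of $\pi_U$ to $H_\Delta$ determines $U[\Delta]$.
\end{lemma}

\begin{proof}
Let $h\in H_\Delta$ map $1$ to $i$, and let $u\in U[\Gamma(U)]$ have first coordinate $s$. Then $u^h$ has first coordinate $s^{\pi_U(h)}$ and $i$-th coordinate $s^h$. Taking $i=1$ gives the first claim. The second follows because $H_\Delta$ is transitive on $\Delta$.
\end{proof}

We deal first with the maximal subgroups of diagonal type.

\begin{prop}\label{diagonal}
If $\pi(M\cap N)=S$, then $M$ is $d$-determined.
\end{prop}

\begin{proof}
Put $A=M\cap N$, $C=C_M(A)$, $\Delta=\Gamma(A)$, $D=A[\Delta]$ and $E=F_\Delta$. Then $A$ is a minimal normal subgroup of $M$, and $D$ is one of its simple factors. The block $\Delta$ is minimal: otherwise the product of the projections of $A$ to the blocks of a finer non-trivial system would be an $M$-invariant subgroup strictly between $A$ and $N$.

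For a lift $\varphi$ of $\theta$ which is full in the sense of Lemma \ref{full}, let $\sigma_\varphi=\pi_A\circ\varphi|_E$. Then $S\leq\sigma_\varphi(E)$, and the kernel of the induced map $F\to M/C$ is $\core_F(\ker\sigma_\varphi)$. Call $\varphi$ \emph{ambiguous} if some homomorphism $\sigma'\colon E\to\aut(S)$ different from $\sigma_\varphi$ agrees with $\sigma_\varphi$ on $F_1$.

We claim that $\ker\sigma_\varphi$ takes at most two values on the ambiguous lifts. Let $\varphi$ and $\sigma'$ be as above, and put $J=\core_E(F_1)$. Since $F_1$ is maximal in $E$, the maps $\sigma_\varphi$ and $\sigma'$ agree precisely on $F_1$. Hence $\ker\sigma_\varphi\cap\ker\sigma'\leq J$. For every $w\in E$, the elements $\sigma_\varphi(w)$ and $\sigma'(w)$ act in the same way on $\sigma_\varphi(J)=\sigma'(J)$. If this normal subgroup of $\sigma_\varphi(E)$ were non-trivial, it would contain $S$ and we would have $\sigma_\varphi=\sigma'$. Therefore $J=\ker\sigma_\varphi\cap\ker\sigma'$. It follows that $E/J$ embeds in $\aut(S)\times\aut(S)$. As $\out(S)$ is soluble, a chief series of $E/J$ has at most two factors isomorphic to $S$. Now $\ker\sigma_\varphi/J$ is the centraliser of one of these factors, and $J$ does not depend on $\varphi$. This proves the claim.

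By Lemma \ref{full}(3), we can choose a full lift $\varphi$ which is not ambiguous and for which the kernel of $F\to M/C$ is different from $\ker\theta$. Let $H=\varphi(F)$. If $H=M$ we are done. Otherwise $H$ complements $A$, so $\ker\varphi=\ker\theta$ and $R=H\cap C$ is a non-trivial normal subgroup of $H$.

Clearly $R\leq H_\Delta$. If $R$ fixed $\Delta$ pointwise, then by normality it would normalise every $S_i$. Since it centralises the subdirect product $A$, it would then centralise $N$, which is impossible. As $H_\Delta$ is primitive on $\Delta$, we deduce that $R$ is transitive on $\Delta$. Thus
$$H_\Delta=H_1R,\qquad \pi(H_1)=\pi_A(H_\Delta)\geq S.$$

Let $K$ be a maximal subgroup of $G$ containing $H$ and put $U=K\cap N$, so that $K=HU$ and $U<N$. It is enough to prove that $U\leq A$, and we may assume $U\neq1$. Then $\pi(U)$ is non-trivial and normalised by $\pi(H_1)$, so $\pi(U)=S$. Let $\Gamma=\Gamma(U)$. By the minimality of $\Delta$, either $\Gamma\cap\Delta=\{1\}$ or $\Delta\subseteq\Gamma$.

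Suppose that $\Gamma\cap\Delta=\{1\}$, so $H_\Gamma\cap H_\Delta=H_1$. Let $I$ be the normal subgroup of $H$ formed by the elements inducing inner automorphisms of $A$. Since $R\leq I\leq H_\Delta$, the subgroup $I_1=I\cap H_1=I\cap H_\Gamma$ is normal in $H_\Gamma$ and satisfies $I=I_1R$. As $\varphi$ is full, $I_1$ induces all the inner automorphisms of $A$. Both $\pi_A$ and $\pi_U$ agree with $\pi$ on $I_1$, so
$$C_{I_1}(D)=I_1\cap\ker\pi_U,$$
and this group is normal in $H_\Gamma$. Considering the automorphisms that it induces on $A$, we see that $H_\Gamma$ normalises $C_A(D)$, and hence $D$. But then $H_\Gamma\leq H_\Delta$ and $H_\Gamma=H_1$, contradicting $|\Gamma|>1$.

Therefore $\Delta\subseteq\Gamma$. The map $\pi_U\circ\varphi|_E$ agrees with $\sigma_\varphi$ on $F_1$, and so it equals $\sigma_\varphi$ because $\varphi$ is not ambiguous. By Lemma \ref{extension}, $U[\Delta]=D$. Conjugating by $H$, we obtain $U\leq A$.
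\end{proof}

We turn to the product type. Put
$$M_0=\pi(M\cap N),\qquad Y=\pi(M_1),\qquad B=N_{\aut(S)}(M_0),$$
and assume in the next three lemmas that $M_0\neq S$. Note that $1\neq M_0\unlhd Y\leq B$. The first two lemmas are essentially known \cite{AS,GK}, and we include the short proofs.

\begin{lemma}\label{product}
The following hold.
\begin{enumerate}
\item $M\cap N=(M\cap S_1)\times\dots\times(M\cap S_n)$, and the only $Y$-invariant subgroups of $S$ containing $M_0$ are $M_0$ and $S$.
\item $N_S(W)=M_0$ for every non-trivial characteristic subgroup $W$ of $M_0$. In particular $Y\cap S=B\cap S=M_0$.
\item $d(Y)\leq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be $Y$-invariant, with $M_0\leq V\leq S$. Each $S_i$ contains exactly one $M$-conjugate of $V$. The product of these conjugates is $M$-invariant and lies between $M\cap N$ and $N$, so by maximality it is one of these two groups. This proves (1), and (2) follows on taking $V=N_S(W)$. By (1) and (2), $Y$ is a maximal subgroup of the almost simple group $YS$, so (3) is a case of Theorem \ref{lmt}.
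\end{proof}

The map $\theta$ induces an epimorphism $\theta_1\colon F_1\to Y/M_0$. Each lift $\varphi\colon F\to M$ of $\theta$ gives a lift $\varphi_1=\pi\circ\varphi|_{F_1}\colon F_1\to Y$ of $\theta_1$.

\begin{lemma}\label{schreier}
Every lift of $\theta_1$ has the form $\varphi_1$ for some lift $\varphi$ of $\theta$.
\end{lemma}

\begin{proof}
Consider the Schreier graph on $\{1,\dots,n\}$, which has an edge from $i$ to $i^z$ for every $i$ and every $z$ in a fixed basis of $F$. A lift $\varphi$ labels this edge with the isomorphism $S_i\to S_{i^z}$ induced by $\varphi(z)$. For $w\in F_1$, the automorphism $\varphi_1(w)$ is obtained by composing the labels, or their inverses, along the closed path defined by $w$. Multiplying $\varphi(z)$ on the right by an element of $M\cap S_{i^z}$ changes the label of this edge and of no other.

Choose a spanning tree. Then $F_1$ has a free basis indexed by the edges outside the tree, where the path of a basis element runs once through its own edge and otherwise stays in the tree. The labels carry the subgroups $M\cap S_i$ to one another, and $M\cap S_1=M_0$. So by changing the label of one edge outside the tree we can move the image of its basis element anywhere in its coset of $M_0$, without affecting the images of the others.
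\end{proof}

We will have to count homomorphisms to $B$. The index $|B:M_0|$ can be large compared with $|M_0|$, and the next lemma allows us to get round this.

\begin{lemma}\label{outer}
There is a normal subgroup $Z$ of $B$ such that $t=|M_0:M_0\cap Z|\geq6$ and $B/M_0Z$ has a normal subgroup of order at most $6t$ with cyclic quotient.
\end{lemma}

\begin{proof}
By Lemma \ref{product}(2), we may regard $B/M_0$ as a subgroup of $\out(S)$. The group $\out(S)$ has normal subgroups $O\leq O^*$ such that $|O^*:O|\leq6$ and $\out(S)/O^*$ is cyclic. Here $O$ is the group of outer diagonal automorphisms if $S$ is of Lie type, and $O=1$ otherwise. Moreover $|O|\leq4$, unless $S$ is $\mathrm{PSL}_m(q)$ or $\mathrm{PSU}_m(q)$ with $m\geq5$. In those cases $O$ is cyclic of order $(m,q-\epsilon)$, with $\epsilon=1$ or $-1$ respectively (see \cite[Theorem 2.5.12]{GLS}). It suffices to choose $Z$ so that $t\geq6$ and the image of $O\cap(B/M_0)$ in $B/M_0Z$ has order at most $t$.

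Assume that $M_0$ is not nilpotent. Let $T$ be the quotient of $M_0$ by its hypercentre and let $Z$ be the kernel of the action of $B$ on $T$. Since $T$ is non-trivial and has trivial centre, $t=|T|\geq6$ and $B/M_0Z$ embeds in $\out(T)$. By a theorem of Horo\v{s}evski\u{\i} \cite{Hor}, every automorphism of $T$ has order less than $|T|$. The image in question is cyclic or has order at most $4$, so its order is at most $t$.

Assume now that $M_0$ is nilpotent, and take $Z=1$. Let $P\neq1$ be a Sylow $p$-subgroup of $M_0$. By Lemma \ref{product}(2), $P$ is a Sylow subgroup of $S$, and each of its non-trivial characteristic subgroups has nilpotent normaliser in $S$. If $p$ were odd, $S$ would have a normal $p$-complement by the Glauberman--Thompson theorem \cite[Theorem 8.3.1]{Gor}. So $M_0$ is a self-normalising Sylow $2$-subgroup of $S$. By Burnside's normal complement theorem it is non-abelian, whence $t\geq8$. This is enough unless $S$ is linear or unitary of dimension $m\geq5$. In that case
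$$|S|=\frac{q^{m(m-1)/2}}{(m,q-\epsilon)}\prod_{i=2}^m(q^i-\epsilon^i)$$
is divisible by $2^{m-1}$: this is clear for even $q$, while for odd $q$ the integers $(q^2-1)/(m,q-\epsilon)$ and $q^i-\epsilon^i$ are all even. Thus $t\geq2^{m-1}\geq m\geq|O|$.
\end{proof}

\begin{prop}\label{wreath}
If $M_0\neq S$ and $n(d-1)\geq8$, then $M$ is $d$-determined.
\end{prop}

\begin{proof}
Put $k=n(d-1)$, so that $F_1$ is free of rank $k+1\geq9$. Let $\mathcal E$ be the set of the subgroups of $F$ in which $F_1$ is maximal. Two different minimal blocks meet only in $1$, so $\sum_{E\in\mathcal E}(|E:F_1|-1)\leq n-1$. Hence
$$|\mathcal E|\leq n-1,\qquad\sum_{E\in\mathcal E}|E:F_1|\leq2(n-1).$$

We claim that $\theta_1$ has a surjective lift $\lambda\colon F_1\to Y$ which does not extend to a homomorphism $E\to\aut(S)$ for any $E\in\mathcal E$.

Let $Z$ and $t$ be as in Lemma \ref{outer}. By Lemmas \ref{many} and \ref{product}(3), $\theta_1$ has at least $t^{k+3/4}$ lifts onto $Y/(M_0\cap Z)$. By the theorem of Gasch\"utz, each of them can be lifted to an epimorphism onto $Y$. Two lifts of $\theta_1$ which agree modulo $Z$ also agree modulo $M_0\cap Z$. So the surjective lifts of $\theta_1$ induce at least $t^{k+3/4}$ different homomorphisms $F_1\to B/Z$.

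Now fix $E\in\mathcal E$ and put $e=|E:F_1|$. Then $E$ is free of rank $k/e+1\leq k/2+1$. Suppose that a surjective lift $\lambda$ extends to $\sigma\colon E\to\aut(S)$. By Lemma \ref{product}(1), $\sigma(E)\cap S$ is either $M_0$ or $S$. We bound the number of possibilities for $\lambda$ modulo $Z$ in each case.

If $\sigma(E)\cap S=M_0$, then $\sigma(E)\leq B$. Let $Q=B/M_0Z$ and let $Q_0$ be a normal subgroup of order at most $6t$ with $Q/Q_0$ cyclic. The homomorphism $E\to Q$ induced by $\sigma$ is prescribed on $F_1$ by $\theta_1$. There are at most $e$ possibilities for it modulo $Q_0$. Indeed, any two of them differ by a homomorphism from $E$ to a cyclic group which is trivial on $F_1$, and such a homomorphism is trivial or has kernel $F_1$. Since $E$ is generated by $F_1$ and one more element, there are at most $6et$ possibilities for $E\to Q$. Each has at most $t^{k/2+1}$ lifts to $B/Z$. So this case gives at most $6et^{k/2+2}$ possibilities.

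If $S\leq\sigma(E)$, let $J=\core_E(F_1)$. Then $\sigma(J)$ is a normal subgroup of the almost simple group $\sigma(E)$ contained in $Y$, and so it is trivial. On the other hand $\ker\sigma\leq F_1$, for otherwise $E=F_1\ker\sigma$ and $\sigma(E)=Y$. Thus $\ker\lambda=J$, and $F_1/J\cong Y$ is $5$-generated. Fix five elements generating $F_1$ modulo $J$. Their images determine $\lambda$ and lie in prescribed cosets of $M_0$. So this case gives at most $t^5\leq t^{k/2+1}$ possibilities modulo $Z$.

Summing over $\mathcal E$ and using $n\leq k$, we find that the surjective lifts which extend account for at most
$$12(n-1)t^{k/2+2}+(n-1)t^{k/2+1}\leq13(k-1)t^{k/2+2}$$
homomorphisms $F_1\to B/Z$. This is less than $t^{k+3/4}$, because $t\geq6$ and $13(k-1)<6^{k/2-5/4}$ for all $k\geq8$. The claim follows.

Take $\lambda$ as in the claim. By Lemma \ref{schreier}, $\lambda=\varphi_1$ for some lift $\varphi$ of $\theta$. Let $H=\varphi(F)$, let $K$ be a maximal subgroup of $G$ containing $H$, and put $U=K\cap N$. Then $K=HU$ and $U<N$. The group $\pi(U)$ is normalised by $\pi(H_1)=Y$, so $\pi(U)M_0$ is a $Y$-invariant subgroup of $S$, and it equals $M_0$ or $S$.

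If $\pi(U)M_0=S$, then $\pi(U)$ is a non-trivial normal subgroup of $S$, so $\pi(U)=S$. Choose a minimal block $\Delta\subseteq\Gamma(U)$. By Lemma \ref{extension}, $\pi_U\circ\varphi$ extends $\lambda$ to $F_\Delta\in\mathcal E$, contrary to the choice of $\lambda$. Hence $\pi(U)\leq M_0$. By transitivity, the projection of $U$ to each $S_i$ lies in $M\cap S_i$. Therefore $U\leq M$ and $K=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
If $M$ complements a minimal normal subgroup of $G$, then $M$ is isomorphic to a quotient of $G$, so $M$ is $d$-generated and hence $d$-determined. Otherwise, by Baer's description of the primitive groups (see \cite[Section 1.1]{BE}), $G$ is monolithic with non-abelian socle $N\cong S^n$ and $1<M\cap N<N$. If $n=1$ and $d\geq5$, then $M$ is $d$-generated by Theorem \ref{lmt}. In all the other cases covered by the statement we have $n(d-1)\geq8$, and Proposition \ref{diagonal} or Proposition \ref{wreath} applies.
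\end{proof}

\section{The value of $\psi(G)$}\label{sec:psi}

To pass from primitive groups to arbitrary groups we use the argument of \cite[Section 2]{CLR}.

\begin{lemma}\label{separate}
Let $M$ be a maximal subgroup of a finite group $G$, let $C=\core_G(M)$, and let $x\in G\setminus M$ and $y\in M$. Suppose that $M/C$ is $d$-determined in $G/C$, and that $G$ can be generated by $x$ and $d$ further elements. Then $x\not\equiv_\m^{(d+1)}y$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_d\in M$ such that $M$ is the only maximal subgroup containing $\gen{g_1,\dots,g_d}C$. Then $\gen{x,g_1,\dots,g_d}C=G$. By Lemma \ref{gaschutz}, there are $z_i\in g_iC$ with $\gen{x,z_1,\dots,z_d}=G$. On the other hand $\gen{y,z_1,\dots,z_d}\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{left}]
Let $d\geq d(G)$. Assume either that $d\geq5$, or that $G$ has no monolithic quotient with non-abelian socle $S^n$ and $n(d-1)\leq7$. If $x\not\equiv_\m y$, then, after interchanging $x$ and $y$ if necessary, some maximal subgroup contains $y$ but not $x$. Theorem \ref{primitive} and Lemma \ref{separate} give $x\not\equiv_\m^{(d+1)}y$. Thus $\psi(G)\leq d+1$. Taking $d=\max\{d(G),5\}$ proves the theorem, and taking $d=d(G)$ proves the corollary.
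\end{proof}

For the last proof we need a result of Acciarri and Lucchini \cite{AL}: if $d(G/N)<d(G)$ for every non-trivial normal subgroup $N$ of a finite group $G$, then every non-trivial element of $G$ belongs to a generating set of size $d(G)$.

\begin{proof}[Proof of Theorem \ref{exact}]
Put $d=d(G)$. Suppose first that $d(G/N)=d$ for some normal subgroup $N\not\leq\frat(G)$. As noted in \cite[Lemma 2.6]{CLR}, an element $x\in N\setminus\frat(G)$ then belongs to no generating $d$-tuple, so $x\equiv_\m^{(d)}1$ although $x\not\equiv_\m1$. Hence $\psi(G)=d+1$ by Theorem \ref{main}.

Suppose now that there is no such $N$. Factoring out $\frat(G)$ changes neither $d(G)$ nor $\psi(G)$, so we may assume that every proper quotient of $G$ is $(d-1)$-generated. Let $M$ be a maximal subgroup with core $C$. We claim that $M/C$ is $(d-1)$-determined in $G/C$. If $C\neq1$, this follows from Theorem \ref{primitive}, since $d-1\geq5$. If $C=1$, then $G$ is primitive, and by Theorem \ref{half} it is not monolithic with non-abelian socle. So $M$ complements a minimal normal subgroup and is $(d-1)$-generated. This proves the claim.

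Let $x\notin M$ and $y\in M$. Since $x\neq1$, the result of \cite{AL} shows that $G$ is generated by $x$ and $d-1$ further elements. By Lemma \ref{separate}, $x\not\equiv_\m^{(d)}y$. Therefore $\equiv_\m^{(d)}$ coincides with $\equiv_\m$, and $\psi(G)=d$.
\end{proof}

\end{document}
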